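# Short proofs of the support and convergence theorems for Green currents of Kähler automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an automorphism of a compact Kähler manifold with simple action on cohomology. Bianchi, Boymurodov and Rakhimov proved that ergodic measures of large entropy are supported on $\operatorname{supp}T^+\cap\operatorname{supp}T^-$. They deduced this from a new theorem on the speed of convergence towards $T^+$. We prove the support theorem directly, with the same optimal threshold, by applying the $dd^c$-lemma and Stokes' formula to smooth forms. No super-potentials or equidistribution estimates are needed. We also give a short, independent proof of the convergence theorem.

## 1. Introduction

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $k$, and let $f$ be a holomorphic automorphism of $X$. Put
$$\omega_n=(f^n)^*\omega .$$
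Let $d_q$ be the spectral radius of $f^*$ on $H^{q,q}=H^{q,q}(X,\mathbb R)$.

We assume that $f$ has *simple action on cohomology*: for some $p$, the number $d_p$ is a simple eigenvalue of $f^*$ on $\bigoplus_q H^{q,q}$, and the largest modulus $\delta_f$ of the other eigenvalues satisfies $\delta_f<d_p$. Since $q\mapsto\log d_q$ is concave, $\delta_f\ge1$ is the maximum of $d_{p-1}$, $d_{p+1}$ and the moduli of the other eigenvalues on $H^{p,p}$.

Up to positive factors, the Green currents of Dinh and Sibony [DS2, DS3] are
$$T^+=\lim_{n\to\infty} d_p^{-n}\omega_n^p,\qquad T^-=\lim_{n\to\infty} d_p^{-n}(f^n)_*\omega^{k-p}.$$

We reprove both main theorems of [BBR]. The notation of the second is recalled in Section 3.

**Theorem A** ([BBR, Theorem 1.2]). *Every ergodic invariant probability measure $\nu$ with $h_\nu(f)>\log\delta_f$ is supported on $\operatorname{supp}T^+\cap\operatorname{supp}T^-$.*

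**Theorem B** ([BBR, Theorem 1.1]). *Let $\delta_f<\delta<d_p$ and $0<\gamma\le1$. Let $S\in\mathscr D_p$, and let $c_S$ be the constant with $d_p^{-n}(f^n)^*S\to c_ST^+$. Let $R$ be a $(k-p,k-p)$-current such that*
$$N(R):=\|R\|+\|dd^cR\|^{\bigstar}+\|\mathscr U_{dd^cR}\|_{\gamma,*}<\infty .$$
*Then, for all $n\ge0$,*
$$\big|\langle d_p^{-n}(f^n)^*S-c_ST^+,R\rangle\big|\le \frac C\gamma\Big(\frac{\delta}{d_p}\Big)^n\|S\|_*\,N(R),$$
*where $C$ is independent of $S$, $R$, $\gamma$ and $n$.*

### Previous work

The analogue of Theorem A for endomorphisms of $\mathbb P^k$ is due to de Thélin [dT] and Dinh [Di]. They bound Gromov's graph volumes by repeated integration by parts, using that the Green $(1,1)$-current is cohomologous to a Kähler form. This property fails in our setting. There are related results for surface automorphisms [Ca], polynomial-like maps [BaBR] and Hénon–Sibony maps [Bo]. The threshold in Theorem A is optimal [BBR, §7].

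With $\|dd^cR\|_*$ in place of $\|dd^cR\|^\bigstar$, the estimate of Theorem B goes back to Dinh and Sibony [DS4]; see also [BD, Ve].

To my knowledge, the only earlier proofs of Theorems A and B are those of [BBR]. There, Theorem B rests on a regularization theorem for the $\bigstar$-norm, structural lines of currents, an $L^q$ bootstrap, a Skoda-type inequality and a convergence theorem for super-potentials. Theorem A follows by applying Theorem B recursively, while tracking the $\bigstar$-norms and Hölder constants attached to mixed products.

### What is new

1. **Theorem A does not need Theorem B.** We replace the whole chain above by one inequality between integrals of smooth forms (Lemma 1). The only fact used about $T^+$ is that $d_p^{-n}\omega_n^p\to0$ off its support, with no rate.
2. **Theorem B follows from a single truncation of the Green kernel** (Lemma 3). None of the five tools listed above is used.
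3. **The first proof never inverts $f$.** It therefore gives the inclusion in $\operatorname{supp}T^+$ for non-invertible maps, a case raised in [BBR, §8.2]. See Section 4.

Inductive integration by parts is the idea of [dT, Di], and [BBR] also uses a recursion over consecutive times. The new step is to integrate by parts for all cohomology classes at once. This gives a finite-dimensional linear recurrence, which we solve forwards on its stable space and backwards on its unstable space, as in the Lyapunov–Perron method. In Section 3, the truncation of the kernel comes from [DS1, DS3], and the idea of accepting a logarithmic loss comes from [DS4].

### Conventions

As in [DS3], positive means strongly positive. We take $dd^c=\frac i\pi\partial\bar\partial$. For real forms, $|u|\le\Phi$ means that $\Phi+u$ and $\Phi-u$ are positive. This relation is preserved by holomorphic pull-back and by integration along the fibres of a proper holomorphic submersion. It is also preserved by products, since
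$$2(\Phi\wedge\Psi\pm u\wedge v)=(\Phi+u)\wedge(\Psi\pm v)+(\Phi-u)\wedge(\Psi\mp v).$$
Every smooth real $(q,q)$-form $u$ satisfies $|u|\le C\|u\|_\infty\,\omega^q$. The letter $C$ denotes constants that may change from line to line.

Fix a norm on each $H^{q,q}$. Fix also a linear choice $c\mapsto\alpha(c)$ of smooth closed real representatives, with $\alpha(\{\omega^q\})=\omega^q$. Then $|\alpha(c)|\le C\|c\|\,\omega^q$.

## 2. Proof of Theorem A

Fix $\delta_f<\delta<d_p$ and put $U=X\setminus\operatorname{supp}T^+$. The operator $L=\delta^{-1}f^*$ on $H^{q,q}$ has no eigenvalue of modulus one. So there is an invariant splitting $H^{q,q}=E^s\oplus E^u$ such that $L^i$ decays exponentially on $E^s$ and $L^{-i}$ decays exponentially on $E^u$. Moreover,
$$\lim_{N\to\infty}\ \delta^{-N}\|L^{-N}c\|\int_K\omega_N^q\wedge\omega^{k-q}=0\qquad(c\in E^u,\ K\subset U\text{ compact}).\tag{1}$$
Indeed, $E^u=0$ if $q\ne p$. If $q=p$, then $\delta^{-N}L^{-N}c=d_p^{-N}c$, and the positive forms $d_p^{-N}\omega_N^p$ tend weakly to $0$ on $U$.

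**Lemma 1.** *Let $K\subset U$ be compact, and let $K'\subset U$ be a compact neighbourhood of $K$. There is a constant $C$ such that, for all $1\le q\le k$, all $n\ge m\ge0$ and all smooth positive closed $(k-q,k-q)$-forms $\Omega$,*
$$\delta^{-n}\int_K\omega_n^q\wedge\Omega\ \le\ C\,\delta^{-m}\int_{K'}\omega_m^q\wedge\Omega\ +\ C\sup_{j\ge m}\ \delta^{-j}\int_{K'}\omega_j^{q-1}\wedge\omega\wedge\Omega .$$

*Proof.* Write the right-hand side as $Ca+Cb$. We may assume $b<\infty$. Choose a smooth function $0\le\chi\le1$, equal to $1$ on $K$ and supported in $K'$. Define linear forms on $H^{q,q}$ by
$$\ell_j(c)=\delta^{-j}\int_X\chi\,(f^j)^*\alpha(c)\wedge\Omega .$$
Then $|\ell_m(c)|\le Ca\|c\|$, and it suffices to bound $\ell_n(\{\omega^q\})$.

The $dd^c$-lemma, applied to a basis of $H^{q,q}$, gives smooth real forms $u(c)$, linear in $c$, with
$$\delta^{-1}f^*\alpha(c)=\alpha(Lc)+dd^cu(c),\qquad |u(c)|\le C\|c\|\,\omega^{q-1}.\tag{2}$$
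By Stokes' formula,
$$\ell_{j+1}(c)-\ell_j(Lc)=\delta^{-j}\int_X dd^c\chi\wedge(f^j)^*u(c)\wedge\Omega .$$
Since $|dd^c\chi|\le C\omega$ and $|(f^j)^*u(c)|\le C\|c\|\,\omega_j^{q-1}$, we get
$$|\ell_{j+1}(c)-\ell_j(Lc)|\le Cb\,\|c\|\qquad(j\ge m).\tag{3}$$

If $c\in E^s$, apply (3) to $L^{n-j-1}c$ and sum over $m\le j<n$:
$$|\ell_n(c)|\le|\ell_m(L^{n-m}c)|+Cb\sum_{i\ge0}\|L^ic\|\le C(a+b)\|c\|.$$

If $c\in E^u$, do the same but sum over $n\le j<N$:
$$|\ell_n(c)|\le|\ell_N(L^{n-N}c)|+Cb\sum_{i\ge1}\|L^{-i}c\|.$$
Let $N\to\infty$ with $n$ and $\Omega$ fixed. Since $\Omega$ is bounded by some multiple of $\omega^{k-q}$, the first term tends to $0$ by (1), applied to $L^nc$ and $K'$. Hence $|\ell_n(c)|\le Cb\|c\|$, with $C$ independent of $\Omega$.

Splitting $\{\omega^q\}$ along $E^s\oplus E^u$ finishes the proof. ∎

**Proposition 2.** *For every compact $K\subset U$ there is $C_K$ such that, for all integers $n_1,\dots,n_k\ge0$,*
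$$\int_K\omega_{n_1}\wedge\dots\wedge\omega_{n_k}\le C_K\,\delta^{\max_i n_i}.$$

*Proof.* Define the *weight* of such a product as the number of nonzero indices $n_i$ plus the number of distinct nonzero values among them. The weight is at most $2k$. We prove by induction on $r$ that, for every $K$, the bound holds uniformly over products of weight at most $r$. The only product of weight $0$ is $\omega^k$.

Write a product of weight $r>0$ as $\omega_n^q\wedge\Omega$, where $n>0$ is the largest index and $q$ is its multiplicity. Let $m<n$ be the largest index in $\Omega$, with $m=0$ if $q=k$. Consider the products on the right-hand side of Lemma 1.

- The product $\omega_m^q\wedge\Omega$ has fewer distinct nonzero values, and no more nonzero indices. Its largest index is $m$.
- For $j\ge m$, the product $\omega_j^{q-1}\wedge\omega_0\wedge\Omega$ has fewer nonzero indices, and no more distinct nonzero values. Its largest index is at most $j$.

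All of them have weight less than $r$. Since $\delta\ge1$, the induction hypothesis on $K'$ bounds the right-hand side of Lemma 1 by a constant. ∎

The passage from volumes to entropy is classical. Let $B_n(x,\varepsilon)$ be the set of $y$ with $\operatorname{dist}(f^jx,f^jy)<\varepsilon$ for $0\le j<n$. We use two facts, valid for every holomorphic self-map of $X$.

- **Gromov [Gr].** For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for all $x$ and all $n\ge1$,
$$\int_{B_n(x,\varepsilon)}(\omega_0+\dots+\omega_{n-1})^k\ge c_\varepsilon .$$
This is Lelong's inequality for the graph $\{(y,fy,\dots,f^{n-1}y)\}$. Its constant does not depend on the ambient dimension.
- **Brin–Katok [BK].** If $\nu$ is ergodic with positive entropy, then for $\nu$-almost every $x$,
$$\lim_{\varepsilon\to0}\liminf_{n\to\infty}-\tfrac1n\log\nu(B_n(x,\varepsilon))=h_\nu(f).$$

*Proof of Theorem A.* Choose $\delta\in(\delta_f,d_p)$ and $h$ with $\log\delta<h<h_\nu(f)$. Suppose that $\nu(U)>0$. By Brin–Katok, there are a compact set $Z\subset U$ with $\nu(Z)>0$, a number $\varepsilon>0$ and an integer $n_0$ such that
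$$\nu(B_n(x,2\varepsilon))\le e^{-nh}\qquad(x\in Z,\ n\ge n_0).$$
Decrease $\varepsilon$ so that the closed $\varepsilon$-neighbourhood $K$ of $Z$ lies in $U$.

For $n\ge n_0$, take a maximal family of disjoint balls $B_n(x,\varepsilon)$ with centres in $Z$. The balls $B_n(x,2\varepsilon)$ with the same centres cover $Z$, so the family has at least $\nu(Z)e^{nh}$ members. Gromov's bound and Proposition 2 give
$$c_\varepsilon\,\nu(Z)\,e^{nh}\le\int_K(\omega_0+\dots+\omega_{n-1})^k\le C_K\,n^k\delta^n .$$
This is false for large $n$. Hence $\nu(U)=0$, that is, $\operatorname{supp}\nu\subset\operatorname{supp}T^+$.

By Poincaré duality, $f^{-1}$ has simple action on cohomology and $\delta_{f^{-1}}=\delta_f$. Its Green current is $T^-$, and $h_\nu(f^{-1})=h_\nu(f)$. So $\operatorname{supp}\nu\subset\operatorname{supp}T^-$ as well. ∎

## 3. Proof of Theorem B

### Definitions

We write $\|\cdot\|$ for the mass of a current. For a positive closed $(q,q)$-current $S$, the mass is $\langle S,\omega^{k-q}\rangle$. It depends only on the class $\{S\}$ and is comparable to the norm of that class.

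Let $\mathscr D_q$ be the space of differences $S=S^+-S^-$ of positive closed $(q,q)$-currents, and let $\mathscr D_q^0$ be the subspace of exact currents. Put
$$\|S\|_*=\inf\big(\|S^+\|+\|S^-\|\big),\qquad \|S\|_{\mathcal C^{-2}}=\sup_{\|\xi\|_{\mathcal C^2}\le1}|\langle S,\xi\rangle| .$$
A sequence $*$-converges if it converges weakly and is bounded for $\|\cdot\|_*$.

Let $Q=dd^cR$. By definition,
$$\|Q\|^\bigstar=\inf\ \sup_\Phi\ \langle Q_1+Q_2,\Phi\rangle .$$
The infimum is over decompositions $Q=Q_1-Q_2$ into positive currents, not necessarily closed. The supremum is over smooth positive closed $(p-1,p-1)$-forms of mass at most $1$. It follows at once that, for smooth forms $V$ and $\Phi$,
$$|\langle Q,V\rangle|\le\|Q\|^\bigstar\,\|\Phi\|\qquad\text{if }|V|\le\Phi\text{ and }\Phi\text{ is closed}.\tag{4}$$

The super-potential of $Q$ is defined on smooth exact forms by $\mathscr U_Q(dd^cV)=\langle Q,V\rangle=\langle dd^cV,R\rangle$. The condition $\|\mathscr U_Q\|_{\gamma,*}\le M$ means that $\mathscr U_Q$ extends $*$-continuously to $\mathscr D_p^0$ and satisfies
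$$|\mathscr U_Q(S)|\le M\,\|S\|_*^{1-\gamma}\,\|S\|_{\mathcal C^{-2}}^{\gamma}.\tag{5}$$

For $S\in\mathscr D_p$, the pairing in Theorem B is $\langle S,R\rangle=\langle\beta,R\rangle+\mathscr U_Q(S-\beta)$, where $\beta$ is any smooth closed real $(p,p)$-form in the class $\{S\}$.

### Two standard facts

**Regularization** ([DS1]; [DS3, Theorem 2.4.4]). Every $S\in\mathscr D_p$ is a weak limit of forms $S_i=S_i^+-S_i^-$, where the $S_i^\pm$ are smooth, positive and closed, with mass at most $C\|S\|_*$. If $S$ is exact, the $S_i$ can be taken exact: subtract $\alpha(\{S_i\})$, which tends uniformly to $0$.

**The diagonal** ([GS, 1.3.6]; [DS3, §2.1]). Let $\pi:Y\to X\times X$ be the blow-up of the diagonal $\Delta$, with exceptional divisor $D$. The manifold $Y$ is Kähler. The projections $\Pi_1,\Pi_2:Y\to X$ and their restrictions to $D$ are submersions. By the Künneth formula, $[\Delta]$ is cohomologous to a smooth real $(k,k)$-form $\kappa$ that is a finite sum of products $\beta(x)\wedge\beta'(y)$ of closed forms. There is a smooth real closed $(k-1,k-1)$-form $\eta$ on $Y$ such that $[D]\wedge\eta$ is cohomologous to $\pi^*\kappa$ and $\pi_*([D]\wedge\eta)=[\Delta]$.

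### An approximate potential

**Lemma 3.** *Let $S=S^+-S^-$ be exact, where $S^\pm$ are smooth positive closed $(p,p)$-forms of mass at most $1$. For every $t\ge1$ there are smooth real forms $V,W,\Phi$, with $\Phi$ positive and closed, such that $S=dd^cV+W$ and*
$$|V|\le\Phi,\qquad\|\Phi\|\le Ct,\qquad\|W\|_*\le C,\qquad\|W\|_{\mathcal C^{-2}}\le Ce^{-t}.$$
*The constant $C$ is independent of $S$ and $t$.*

*Proof.* Let $s$ be the canonical section of $\mathcal O(D)$. Choose a Hermitian metric with $|s|\le1$, and put $\varphi=\log|s|$. Then $dd^c\varphi=[D]-\theta$ with $\theta$ smooth. The $dd^c$-lemma gives a smooth real form $\psi$ with $dd^c\psi=\theta\wedge\eta-\pi^*\kappa$. Thus
$$dd^c(\varphi\eta+\psi)=[D]\wedge\eta-\pi^*\kappa.\tag{6}$$

Fix a Kähler form $\hat\omega\ge\theta$ on $Y$. The smooth function $\varphi_t=\frac12\log(|s|^2+e^{-2t})$ satisfies
$$|\varphi_t|\le t,\qquad 0\le\varphi_t-\varphi\le e^{-t}|s|^{-1},\qquad dd^c\varphi_t\ge-\hat\omega .$$
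For the last inequality, let $g$ be a local potential of $\hat\omega$. Then $\varphi_t+g=\frac12\log(e^{2(\varphi+g)}+e^{2(g-t)})$ is plurisubharmonic. Define
$$V=(\Pi_2)_*\big((\varphi_t\eta+\psi)\wedge\Pi_1^*S\big),\qquad W=S-dd^cV,\qquad \Sigma=\Pi_1^*(S^++S^-).$$

*Bound on $V$.* We have $|V|\le\Phi:=Ct\,(\Pi_2)_*(\hat\omega^{k-1}\wedge\Sigma)$. This form is smooth, positive and closed. Its class, and hence its mass, is $O(t)$.

*Bound on $\|W\|_*$.* Put $\sigma=dd^c\varphi_t+2\hat\omega$. Then $\sigma\ge\hat\omega$ and $|dd^c\varphi_t|\le\sigma$. Therefore
$$|dd^cV|\le\Psi:=C\,(\Pi_2)_*(\sigma\wedge\hat\omega^{k-1}\wedge\Sigma).$$
The form $\Psi$ is positive and closed, and its class is bounded independently of $S$ and $t$. Writing $2dd^cV=(\Psi+dd^cV)-(\Psi-dd^cV)$ gives $\|dd^cV\|_*\le\|\Psi\|\le C$. Hence $\|W\|_*\le C$.

*Bound on $\|W\|_{\mathcal C^{-2}}$.* Let $\xi$ be a test form, and pair (6) with $\Pi_1^*S\wedge\Pi_2^*\xi$. The term $[D]\wedge\eta$ gives $\langle S,\xi\rangle$. The term $\pi^*\kappa$ gives $0$, because $S$ is exact. Subtracting $\langle V,dd^c\xi\rangle$, we obtain
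$$\langle W,\xi\rangle=\int_Y(\varphi-\varphi_t)\,\eta\wedge\Pi_1^*S\wedge\Pi_2^*dd^c\xi .$$
If $\rho$ denotes the pointwise norm of $S$, this gives
$$\|W\|_{\mathcal C^{-2}}\le Ce^{-t}\int_Y|s|^{-1}(\rho\circ\Pi_1)\,\hat\omega^{2k}.$$
Near each point of $D$ there are coordinates $(x,z)$ with $\Pi_1(x,z)=x$ and $D=\{z_1=0\}$. Since $|z_1|^{-1}$ is locally integrable, the integrals of $|s|^{-1}$ over the fibres of $\Pi_1$ are uniformly bounded. By Fubini's theorem, the last integral is at most $C\int_X\rho\,\omega^k\le C$. ∎

### End of the proof

By homogeneity, assume $N(R)\le1$. Fix $\delta_f<\lambda<\delta$.

**Step 1: exact currents.** We claim that
$$|\langle(f^n)^*S,R\rangle|\le C\gamma^{-1}(n+1)\lambda^n\|S\|_*\qquad(S\in\mathscr D_p^0).\tag{7}$$
For fixed $n$, the left-hand side is $*$-continuous in $S$. By regularization and scaling, it suffices to prove the bound $C\gamma^{-1}(n+1)\lambda^n$ when $S=dd^cV+W$ is as in Lemma 3.

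We have $|(f^n)^*V|\le(f^n)^*\Phi$. The form $\Phi$ has bidegree $(p-1,p-1)$ and $d_{p-1}<\lambda$, so (4) gives
$$|\langle(f^n)^*dd^cV,R\rangle|=|\langle Q,(f^n)^*V\rangle|\le\|(f^n)^*\Phi\|\le Ct\lambda^n .$$
Since $f$ is an automorphism, $f^*$ is bounded for both $\|\cdot\|_*$ and $\|\cdot\|_{\mathcal C^{-2}}$. Let $A\ge1$ bound both operator norms. By (5),
$$|\langle(f^n)^*W,R\rangle|\le CA^ne^{-\gamma t}.$$
Taking $t=1+n\gamma^{-1}\log A$ proves (7).

**Step 2: the general case.** Assume $\|S\|_*\le1$ and put $S'=S-c_ST^+$. The constant $c_S$ is a linear function of $\{S\}$, so $\|S'\|_*\le C$.

Since $d_p^{-j}(f^j)^*\{S'\}\to0$, the class $\{S'\}$ has no component on the $d_p$-eigenline. Hence the forms $\beta_j=\alpha\big((f^j)^*\{S'\}\big)$ satisfy $\|\beta_j\|_\infty\le C\lambda^j$. Write
$$(f^n)^*S'=(f^n)^*(S'-\beta_0)+\sum_{j=0}^{n-1}(f^{n-1-j})^*(f^*\beta_j-\beta_{j+1})+\beta_n .$$
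The currents $S'-\beta_0$ and $f^*\beta_j-\beta_{j+1}$ are exact, with $*$-norms at most $C$ and $C\lambda^j$ respectively. Apply (7) to them, and use $\|R\|\le1$ for the last term. This gives
$$|\langle(f^n)^*S',R\rangle|\le C\gamma^{-1}(n+1)^2\lambda^n\le C\gamma^{-1}\delta^n .$$
Since $f^*T^+=d_pT^+$, dividing by $d_p^n$ proves Theorem B. ∎

## 4. Non-invertible maps

The argument of Section 2 also gives the following statement.

**Theorem C.** *Let $f:X\to X$ be any holomorphic map, and let $\nu$ be an ergodic invariant probability measure.*

(i) *If $U$ is open and $\nu(U)>0$, then $h_\nu(f)\le\log d(U)$, where*
$$d(U)=\max_{0\le q\le k}\ \sup_{K\subset U\text{ compact}}\ \limsup_{n\to\infty}\Big(\int_K\omega_n^q\wedge\omega^{k-q}\Big)^{1/n}.$$

(ii) *Suppose $f$ has simple action on cohomology, where $p=k$ is allowed. Then $T^+=\lim d_p^{-n}\omega_n^p$ exists, and $h_\nu(f)>\log\delta_f$ implies $\operatorname{supp}\nu\subset\operatorname{supp}T^+$.*

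Part (i) is a local form of Gromov's inequality. It is a holomorphic counterpart of Przytycki's inequality for diffeomorphisms [Pr], whose proof uses Pesin theory.

*Proof.* Section 2 shows that $\nu(U)>0$ implies $h_\nu(f)\le\log\delta$. For this it uses only that $\delta\ge1$, that $L$ has no eigenvalue of modulus one, and (1).

(i) Note that $d(U)\ge1$. Take any $\delta>d(U)$ that is not the modulus of an eigenvalue of $f^*$. Then (1) holds, because $\|L^{-N}c\|$ is bounded for $c\in E^u$. Let $\delta$ decrease to $d(U)$.

(ii) Once the limit exists, (1) holds as in Section 2, and the inclusion follows. To see that it exists, write (2) for $q=p$ with $d_p$ in place of $\delta$, so that now $L=d_p^{-1}f^*$. Iterating with $c=\{\omega^p\}$ gives
$$d_p^{-n}\omega_n^p=\alpha(L^nc)+dd^c\sum_{j=0}^{n-1}d_p^{-j}(f^j)^*u(L^{n-1-j}c).$$
The classes $L^nc$ converge. So the $j$-th summand converges as $n\to\infty$, and it is bounded by $Cd_p^{-j}\omega_j^{p-1}$. These bounds have summable masses, because $d_{p-1}<d_p$. The sum therefore converges in $L^1$, and $d_p^{-n}\omega_n^p$ converges weakly. ∎
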